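\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\order}{\mathcal O}
\newcommand{\nh}{\hat{\mathbf n}}

\title{All-order cancellation and a coupling-independent bound\\
for Goldstone loops in canonical inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-wavelength Goldstone two-point function of canonical
single-field inflation beyond one loop. We work in the decoupling limit and
allow an arbitrary smooth departure from an initial scaling phase. Using an
explicit regulator that preserves the dilation, we show that the
scale-invariant correction vanishes at every loop order, and that the first
surviving terms scale as $p^2$ and $p^3$. We then bound the surviving terms.
Causality and positivity limit the change of the correlation function at
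separation $r$ to $32\sqrt{\mathcal P_0}\,\sigma(R/r)^2+\sigma^2(80R/r)^4$.
Here $\mathcal P_0$ is the initial spectrum, $R$ is of the order of the
comoving Hubble radius at the onset of the departure, and $\sigma^2$ is the
variance of the perturbation. The constants do not depend on the potential,
the sharpness of the transitions or the loop order, and both powers of $R/r$
are optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
A short stage of ultra-slow-roll (USR) inflation enhances small-scale
fluctuations, and loops of these fluctuations have been claimed to change the
spectrum on much larger scales~\cite{KY,Firouzjahi}. Later one-loop analyses
found that the scale-invariant correction
cancels~\cite{Tada,Inomata24,Fumagalli,Ema,Inomata26}. In the effective field
theory (EFT) of inflation~\cite{Cheung}, Fang and Guo~\cite{FG} reduced the
one-loop soft response of the Goldstone field $\pi$ to a total derivative in
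loop momentum. They left it unevaluated, because its value depends on the
regulator.

Two recent works have advanced the one-loop problem. Fumagalli and
Inomata~\cite{FI} showed that a cutoff defined in the local geometry removes
the corresponding ultraviolet boundary term. Braglia, C\'espedes and
Pinol~\cite{BCP} computed the renormalized one-loop spectrum for a general
background. On large scales they found terms proportional to $p^2$ and $p^3$,
with model-dependent coefficients. They also found that oscillatory features
can invalidate perturbation theory at small amplitudes.

Beyond one loop the available arguments rest on symmetry. Constancy of the
curvature perturbation at all orders was argued for in
Refs.~\cite{SZall,ABG}. Ward identities constrain the infrared spectrum if the
ultraviolet completion respects them~\cite{FLCG,FGWard}. Suppression at any
loop order also follows from a locality condition imposed on the state of the
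hard modes~\cite{TU,Artigas}. These arguments identify the soft limit, but
they do not bound the error at finite wavelength by an explicit quantity.
Observed wavelengths are finite, and the vertices of a sharp transition can be
arbitrarily large. Can the surviving terms be controlled without knowing the
vertices?

We obtain two results. Let
$\mathcal P=p^3H^2\langle\pi_{\mathbf p}\pi_{-\mathbf p}\rangle'/2\pi^2$, let
$\gamma^2=\mathcal P_0$ be its value in the initial phase, and impose
$\langle\pi\rangle=0$. First, in an explicitly regulated theory, at each loop
order and at every time,
\begin{equation}\label{eq:resultA}
\mathcal P(p,t)=\gamma^2+\beta_2(t)\,p^2+\beta_3(t)\,p^3
+\order\bigl(p^4|\ln p|^N\bigr).
\end{equation}
The loop corrections enter only $\beta_2$, $\beta_3$ and the remainder, and
$N$ depends on the order. The absence of a correction to $\gamma^2$ is what
the works above lead one to expect. Our derivation includes all loop momenta
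and needs no assumption on the evolved state of the hard modes.

The second result is a bound which, to our knowledge, has no counterpart in
the literature. Let $\xi(r)$ be the correlation function of $H\pi$ and
$\sigma^2=\xi(0)$ its variance. Let $\gamma^2\Lambda(r)$ be the scale-invariant
correlation function with infrared cutoff $\kappa$. If the observable depends
on the initial field only within a region of comoving size $R$, then
\begin{equation}\label{eq:resultB}
\bigl|\xi(r)-\gamma^2\Lambda(r)\bigr|
\le 32\,\gamma\sigma\Bigl(\frac Rr\Bigr)^2
+\sigma^2\Bigl(\frac{80R}{r}\Bigr)^4,
\qquad 80R\le r\le\kappa^{-1}.
\end{equation}
No coupling appears on the right. The inequality holds for the Heisenberg
field truncated at any loop order, in the sense made precise in
section~\ref{sec:apply}, and for any limit of such fields in variance.

Both results start from the expansion of the Heisenberg field in
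normal-ordered products of the initial free field. This is Haag's
expansion~\cite{Haag}, whose classical analogue is the multi-point propagator
expansion~\cite{BCS}. Causality localizes its kernels, and the dilation fixes
their integrals. Positivity then bounds all their other moments by the
variance. The use of causality to constrain soft spectra goes back to
Ref.~\cite{AT}, and Ref.~\cite{Ema} applies it to the retarded propagator at
one loop. Our positivity step adapts the cut-plane argument of Fredenhagen's
cluster theorem~\cite{Fredenhagen} to a massless field with logarithmic
correlations.

Section~\ref{sec:eft} defines the regulated theory, and
section~\ref{sec:kernels} derives the properties of the kernels.
Equations~\eqref{eq:resultA} and \eqref{eq:resultB} are established in
sections~\ref{sec:soft} and \ref{sec:bound}. Section~\ref{sec:discussion}
states their limitations. The appendices contain the estimates and the
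one-loop comparison with Ref.~\cite{FG}.

\section{Decoupling limit and a covariant regulator}\label{sec:eft}
\subsection{Goldstone action and clock map}
We take $a=e^{Ht}$ with constant $H$, and $\tau=-1/(aH)$. The canonical
Goldstone action is~\cite{CRTY,FG}
\begin{equation}\label{eq:action}
S=\int\dd t\,\dd^3x\,a^3A(t+\pi)
\left[\dot\pi^2-\frac{(\partial_i\pi)^2}{a^2}\right].
\end{equation}
As in Ref.~\cite{FG}, the function $A>0$ is smooth and is constant for
$t\le t_i$. It is otherwise arbitrary. We write $\alpha=\dot A/A$ and
$C=a^3A$, and a subscript $i$ denotes the value at $t_i$.

Define $\Phi(t)$ by $\dot\Phi=\Pi=\sqrt{2A}$, and set $\phi=\Phi(T)$ with
$T=t+\pi$. The Lagrangian in Eq.~\eqref{eq:action} is the canonical kinetic
term of $\phi$ plus $a^3[A(T)-2A(T)\dot T]$. Integrating the last term by
parts gives a canonical scalar with potential
\begin{equation}\label{eq:potential}
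V(\Phi(T))=-A(T)-6H\int^T\!A(t')\,\dd t'.
\end{equation}
The boundary term depends only on $t$ and $\pi$, so it does not affect
equal-time correlators of $\pi$. Up to a constant,
$V=-3H\Pi_i\phi+U(\phi)$, where $U$ vanishes for $\phi\le\Phi(t_i)$.

\subsection{Regulator and initial state}
Choose a smooth, spherically symmetric function $g$ with support in the unit
ball and unit integral. For a physical length $\ell$, define
\begin{equation}\label{eq:regulator}
\phi_\ell(t,\mathbf x)=\int\dd^3y\,g(\mathbf y)\,
\phi\bigl(t,\mathbf x+\ell\mathbf y/a\bigr),\qquad
T=t+\pi=\Phi^{-1}(\phi_\ell).
\end{equation}
We regulate the theory by replacing $U(\phi)$ with $U_b(\phi_\ell)$ in the
Hamiltonian. Here $U_b=U+U_{\rm ct}$ includes a counterterm potential, which
also vanishes for $\phi\le\Phi(t_i)$. The Hamiltonian is Hermitian, and all
loops are ultraviolet finite. Since $\ell$ is a physical length on flat
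slices, the equations of motion are invariant under
\begin{equation}\label{eq:dilation}
\phi(t,\mathbf x)\;\longrightarrow\;
\phi\bigl(t+\delta,e^{-H\delta}\mathbf x\bigr).
\end{equation}
The need for a physical cutoff was stressed in Ref.~\cite{SZloops}, and its
compatibility with the dilation in flat slicing in Refs.~\cite{Inomata26,FI}.

For $t\le t_i$ the field is free and in the Bunch--Davies state:
\begin{equation}\label{eq:infield}
\phi=\Phi(t)+\frac{\Pi_i}{H}\,\gamma\,h,\qquad
\gamma=\frac{H^2}{2\pi\Pi_i}.
\end{equation}
We continue $h$ to later times as a free massless field. With
$x=(\tau,\mathbf y)$, and with $\dd\nh$ the measure of unit mass on the sphere,
\begin{equation}\label{eq:W}
W(x,x')=\langle h(x)h(x')\rangle
=\int_\kappa^\infty\frac{\dd k}{k}\int\dd\nh\;
e_{k,\nh}(x)\,e^*_{k,\nh}(x'),\qquad
e_{k,\nh}=(1+ik\tau)\,e^{ik(\nh\cdot\mathbf y-\tau)}.
\end{equation}
For small $\kappa$ one has $W=W_L+\order(\kappa^2)$, where
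\begin{equation}\label{eq:WL}
W_L=\frac{\tau\tau'}{\Delta}-\frac12\ln\frac{\Delta}{L^2},\qquad
\Delta=|\mathbf y-\mathbf y'|^2-(\tau-\tau'-i0)^2,\qquad
L=\frac{e^{1-\gamma_E}}{\kappa}.
\end{equation}
The loop expansion is the expansion in $\gamma$ at fixed $H$ and $A(t)/A_i$.
Both $U_b$ and $\Phi^{-1}$ are Taylor expanded about $\Phi(t)$.

We fix $U_{\rm ct}$ by requiring $\langle\pi(t)\rangle=0$. This is possible at
every order. The term of $U_{\rm ct}$ that first appears at a given order
contributes to $\langle\pi\rangle$ the retarded solution $y$ of
$\partial_t(2C\dot y)=-a^3\Pi\,U_{\rm ct}'(\Phi(t))$. Since $\Phi$ is
invertible, $y$ can be made to cancel the other terms of that order, all of
which vanish for $t\le t_i$.

\section{Local kernels and the dilation identity}\label{sec:kernels}
\subsection{Expansion in the initial field}\label{sec:haag}
At each order in $\gamma$, the Heisenberg operator $O=HT(t,\mathbf 0)$ is a
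Hermitian polynomial in $h$. Normal ordering gives
\begin{equation}\label{eq:haag}
O=m_0+\sum_{n\ge1}\frac1{n!}\int f_n(x_1,\dots,x_n)\,
{:}\,h(x_1)\cdots h(x_n)\,{:}\;.
\end{equation}
The kernels $f_n$ are real and symmetric, and they are invariant under
rotations and reflections. They contain all the vertices and counterterms. In
computing them we use $W_L$ for the contractions, so that we keep $\ln\kappa$
and drop terms that vanish as $\kappa\to0$.

Appendix~\ref{app:support} shows that at each order $f_n=\sum_{j\ge0}f_{n,j}$,
where every argument of $f_{n,j}$ obeys
\begin{equation}\label{eq:support}
|\tau|+|\mathbf y|\le2|\tau_i|+(2j+j_0)\frac{\ell}{a_i},
\qquad\text{and}\qquad
\int|f_{n,j}|\le K_1\frac{K^j}{j!}.
\end{equation}
The constants $j_0$ and $K$ do not depend on $\ell$, and $K_1$ grows at most
as a power of $1/\ell$. The kernels therefore decay faster than any
exponential. For fixed $R>2|\tau_i|$, their part outside
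$|\tau|+|\mathbf y|\le R$ is smaller than any power of $\ell$.

The connected correlation function of $H\pi$ is
\begin{equation}\label{eq:xi}
\xi(r)=\sum_{n\ge1}\frac1{n!}\int f_n(x_1,\dots,x_n)\,f_n(x_1',\dots,x_n')
\prod_{j=1}^nW(x_j,x_j'+\mathbf r).
\end{equation}
At large $r$ it is governed by the moments of the kernels. The lowest moments
are
\begin{equation}\label{eq:mn}
m_n=\int f_n=\partial_s^n\,m(t,s,L)\big|_{s=0},
\end{equation}
where $m(t,s,L)$ is the expectation value of $O$ after the constant shift
$h\to h+s$. Since $W$ does not decay with distance, every $m_n$ must be
controlled, and not only the linear response $m_1$.

\subsection{The long-mode response at all orders}\label{sec:ward}
In the initial phase $\Phi$ is linear in $t$. The transformation
\eqref{eq:dilation} with $\delta=\gamma\varsigma/H$ therefore shifts $h$ by
$\varsigma$. By Eq.~\eqref{eq:WL}, it also replaces $L$ with
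$Le^{\gamma\varsigma}$. It maps solutions of the regulated Heisenberg equation
to solutions, and a solution is determined order by order by its form at early
times. Hence, with $U_b$ held fixed,
\begin{equation}\label{eq:finite}
m\bigl(t,s+\varsigma,Le^{\gamma\varsigma}\bigr)
=m\bigl(t+\gamma\varsigma/H,s,L\bigr).
\end{equation}
Next, $\partial W_L/\partial\ln L=1$. Differentiating a contraction with
respect to $\ln L$ thus replaces its two fields by constants, and Wick's
theorem gives $\partial m/\partial\ln L=\frac12\partial_s^2m$. The derivative
of Eq.~\eqref{eq:finite} at $\varsigma=0$ becomes
\begin{equation}\label{eq:ward}
\partial_sm+\frac\gamma2\,\partial_s^2m=\frac\gamma H\,\partial_tm,
\qquad\text{that is,}\qquad
m_{n+1}=\frac\gamma H\,\dot m_n-\frac\gamma2\,m_{n+2}\quad(n\ge0).
\end{equation}
This is the dilation Ward identity of Refs.~\cite{FLCG,FGWard}, written for
the regulated theory with its infrared cutoff. The second-derivative term has
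the form of the diffusion term of stochastic inflation~\cite{Starobinsky}.

The recursion expresses each $m_{n+1}$ at order $\gamma^q$ through quantities
of order $\gamma^{q-1}$. Given $m_0$, it therefore has a unique power-series
solution. The one-point condition sets $m_0=Ht$, and the solution is
\begin{equation}\label{eq:linear}
m_1=\gamma,\qquad m_n=0\quad(n\ge2).
\end{equation}
This holds at every order, for every $\ell$, and at all times, including
during a USR stage.

The argument also allows further counterterms, built from the smeared field,
the smeared velocity and their physical gradients. They must contain no
explicit time or comoving scale, and must vanish in the initial phase. They
preserve Eq.~\eqref{eq:dilation}, and only finitely many of them are inserted
at a given order.

\subsection{The one-loop momentum boundary}
At one loop Eq.~\eqref{eq:linear} can be compared with Ref.~\cite{FG}. Let
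$u_k$ be the regulated Goldstone modes and $w=\hat g(k\ell/a)$ the Fourier
transform of the smearing function. Appendix~\ref{app:oneloop} gives
\begin{equation}\label{eq:oneloop}
\begin{gathered}
\frac{m_1}{\gamma}-1=-\frac12\int_{t_i}^t\dd t_1
\left[\partial_{t_1}(C\alpha H\mathcal K)+CH\dot\alpha\,\mathcal K\right]
\int_{t_1}^t\frac{\dd t'}{C(t')},\\
\mathcal K=\frac1{4\pi^2}\,\partial_t
\Bigl[k^3w^2|u_k|^2\Bigr]_{k=\kappa}^{k=\infty}.
\end{gathered}
\end{equation}
For $w=1$ this is the result of Ref.~\cite{FG}, and $\mathcal K$ is their
total derivative $K_{\partial k}$. With the regulator, the upper endpoint
vanishes. The lower endpoint is $\order(\kappa^2)$, because the long mode is
frozen. Thus $\mathcal K=0$, in agreement with the one-loop cancellation of
Ref.~\cite{FI}.

\section{The soft spectrum at every loop order}\label{sec:soft}
We now let $\kappa\to0$ in Eq.~\eqref{eq:xi}, keeping logarithms. For
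arguments small compared with $r$,
\begin{equation}\label{eq:Wtaylor}
W_L(x,x'+\mathbf r)=\ln\frac Lr+\sum_{b+b'\ge1}\frac{W_{bb'}(x,x')}{r^{b+b'}}.
\end{equation}
The polynomial $W_{bb'}$ is homogeneous of degree $b$ in $x$ and $b'$ in $x'$,
and it solves the free equation in each argument. By Eq.~\eqref{eq:support},
all moments of the kernels exist, and the region where the arguments are
comparable to $r$ contributes less than any power of $1/r$. We may therefore
insert Eq.~\eqref{eq:Wtaylor} into Eq.~\eqref{eq:xi} to any finite order.

Let $d$ and $d'$ be the total degrees of the polynomials integrated against
the two kernels. Such a term scales as $r^{-d-d'}$ times a power of
$\ln(L/r)$. There are two selection rules.
\begin{itemize}
\item Degree zero gives $m_n$, which vanishes for $n\ge2$.
\item Degree one gives zero for all $n$. The only solutions of the free
equation of degree one are the components of $\mathbf y$, and the kernels are
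reflection invariant.
\end{itemize}
Every term with $n\ge2$ thus has $d,d'\ge2$. For $n=1$, the term $d=d'=0$ is
$\gamma^2\ln(L/r)$. The terms with $d'=0$ come from
$-\frac12\ln(|\mathbf r-\mathbf y|^2-\tau^2)$. They are odd in $\mathbf y$
when $d$ is odd, so the $r^{-3}$ term vanishes. Altogether,
\begin{equation}\label{eq:xiexp}
\xi(r)=\gamma^2\ln\frac Lr+\frac{\beta_2}{r^2}+\xi_{\rm rem}(r),\qquad
\xi_{\rm rem}=\order\bigl(r^{-4}\ln^Nr\bigr).
\end{equation}

For $p\ne0$, the first two terms have Fourier transforms $2\pi^2\gamma^2/p^3$
and $2\pi^2\beta_2/p$. The remainder is integrable. We call its integral
$2\pi^2\beta_3$. By spherical symmetry, its Fourier transform differs from
this constant by at most
\begin{equation}
\int\dd^3r\,\min(p^2r^2,2)\,|\xi_{\rm rem}(r)|=\order\bigl(p\,|\ln p|^N\bigr).
\end{equation}
Multiplication by $p^3/2\pi^2$ gives Eq.~\eqref{eq:resultA}. The $p^2$ and
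$p^3$ terms found at one loop in Ref.~\cite{BCP} are therefore the first
corrections at every order, and neither acquires a logarithm of $p$.

The same rules apply to higher correlators. A connected graph joining three or
more widely separated points has a point with at least two lines. That point
costs a factor $r^{-2}$, so no loop generates local-type non-Gaussianity among
the long modes.

\section{A coupling-independent bound}\label{sec:bound}
The coefficients in Eq.~\eqref{eq:resultA} could still be very large. We now
bound the whole correction at once. No expansion in a coupling is used until
we return to the Goldstone field in section~\ref{sec:apply}.

\subsection{Local observables}\label{sec:class}
Consider any Hermitian polynomial of the form \eqref{eq:haag} with finite
variance $\sigma^2$, in the state \eqref{eq:W} with finite $\kappa$. We require
its kernels to be real distributions, invariant under rotations and
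reflections, and supported in $|\tau|+|\mathbf y|\le R$. We call such
polynomials, and their limits in variance, \emph{observables of size $R$}.
Throughout this section $80R\le r\le1/\kappa$, and
\begin{equation}
\Lambda(r)=\int_\kappa^\infty\frac{\dd k}{k}\,\frac{\sin kr}{kr}.
\end{equation}
We will show that every observable of size $R$ satisfies
\begin{equation}\label{eq:general}
\Bigl|\xi(r)-\sum_{n\ge1}\frac{m_n^2}{n!}\,\Lambda^n(r)\Bigr|
\le2\sigma_0\sigma\Bigl(\frac{80R}{r}\Bigr)^2
+\sigma^2\Bigl(\frac{80R}{r}\Bigr)^4,
\end{equation}
where $\sigma_0\le\sigma$ is defined in Eq.~\eqref{eq:sigma0}. The sum on the
left is the separate-universe prediction, which retains only the response to
constant long modes. Equation~\eqref{eq:general} bounds the error of that
approximation without using the dilation. When Eq.~\eqref{eq:linear} also
holds, we will sharpen it to Eq.~\eqref{eq:resultB}.

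\subsection{Soft couplings and the variance}
Expand the mode function as $e_{k,\nh}=\sum_b(ik)^be_b(\nh;x)$. The first
terms are $e_0=1$ and $e_1=\nh\cdot\mathbf y$. In general $e_b$ is homogeneous
of degree $b$ in $x$. As a function of $\nh$ it belongs to the space
$\mathrm{Pol}_b$ of polynomials of degree at most $b$ on the sphere. For
$\mathbf b=(b_1,\dots,b_n)$, define the soft couplings
\begin{equation}\label{eq:c}
c_{n,\mathbf b}(\nh_1,\dots,\nh_n)
=\int f_n(x_1,\dots,x_n)\prod_{j=1}^ne_{b_j}(\nh_j;x_j).
\end{equation}
Their total degree is $|\mathbf b|=\sum_jb_j$. Those of degree zero are the
$m_n$, and those of degree one vanish by reflection invariance.

Let $N_b$ be the squared norm of the monic orthogonal polynomial of degree $b$
for the measure $e^{-3kR}\dd k/k$ on $k>\kappa$. The central estimate, proved
in App.~\ref{app:variance}, is
\begin{equation}\label{eq:bessel}
\|c\|^2\equiv\sum_{n\ge1}\frac1{n!}\sum_{\mathbf b}N_{b_1}\cdots N_{b_n}
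\|c_{n,\mathbf b}\|_2^2\;\le\;\sigma^2,
\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm over directions. The reason is that the
coupling of a localized observable to the initial modes is an entire function
of the momenta, of exponential type $R$. It cannot have large derivatives at
zero momentum unless it is also large at real momenta, where it contributes to
the variance. The degree-zero part of Eq.~\eqref{eq:bessel} defines
\begin{equation}\label{eq:sigma0}
\sigma_0^2=\sum_{n\ge1}\frac{m_n^2}{n!}\,N_0^n.
\end{equation}
Since $c$ is linear in the observable, Eq.~\eqref{eq:bessel} also extends its
definition to limits in variance.

\subsection{Correlations at large separation}
Give $\mathcal H=\bigoplus_b\mathrm{Pol}_b$ the norm
$\|v\|^2=\sum_bN_b\|v_b\|_2^2$, so that $c_n\in\mathcal H^{\otimes n}$. Define
a bilinear form $M$ on $\mathcal H$ by its blocks,
\begin{equation}\label{eq:M}
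M_{bb'}(v,v')=i^{\,b-b'}\lim_{\varepsilon\to0^+}
\int_\kappa^\infty\dd k\,k^{b+b'-1}e^{-\varepsilon k}
\int\dd\nh\;e^{-ik\nh\cdot\mathbf r}\,v(\nh)\,v'(\nh).
\end{equation}
Differentiating Eq.~\eqref{eq:W} at $x=x'=0$ shows that
$M_{bb'}(e_b(x),e_{b'}(x'))$ is the Taylor term of $W(x,x'+\mathbf r)$ of
bidegree $(b,b')$. The function $W-W_L$ is entire, and the singularities of
$W_L$ lie at distances of order $r$. For $r\ge80R$ the Taylor series therefore
converges, with all derivatives, on the support of the kernels.
Equation~\eqref{eq:xi} becomes
\begin{equation}\label{eq:xiM}
\xi(r)=\mathbb M(c,c),\qquad
\mathbb M(c,c')\equiv\sum_{n\ge1}\frac1{n!}\,M^{\otimes n}(c_n,c'_n).
\end{equation}

Set $Z=r/80R\ge1$, and let $M^Z$ have blocks $Z^{b+b'}M_{bb'}$.
Appendix~\ref{app:exchange} proves
\begin{equation}\label{eq:contraction}
\|M^Z\|\le1.
\end{equation}
Every tensor power of $M^Z$ then has norm at most one. Hence, if $c$ contains
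only total degrees $\ge d$ and $c'$ only total degrees $\ge d'$,
\begin{equation}\label{eq:degree}
|\mathbb M(c,c')|\le Z^{-d-d'}\|c\|\,\|c'\|.
\end{equation}
The case $d=d'=0$, together with Eq.~\eqref{eq:bessel}, extends
Eq.~\eqref{eq:xiM} to limits in variance.

Now write $c=c^0+c^\perp$, where $c^0$ has degree zero. Then $c^\perp$ has
degree at least two, $\|c^0\|=\sigma_0$ and $\|c^\perp\|\le\sigma$. Since
$M_{00}(1,1)=\Lambda$, the term $\mathbb M(c^0,c^0)$ is the sum in
Eq.~\eqref{eq:general}. By Eq.~\eqref{eq:degree}, each of the two mixed terms
is at most $Z^{-2}\sigma_0\sigma$, and the last term is at most
$Z^{-4}\sigma^2$. This proves Eq.~\eqref{eq:general}.

Suppose next that Eq.~\eqref{eq:linear} holds. Then
$\mathbb M(c^0,c^0)=\gamma^2\Lambda$, and only $n=1$ contributes to the mixed
terms. Rotation invariance makes $c_{1,b}$ independent of $\nh$. For $b\ge2$,
an elementary integral and $\kappa r\le1$ give
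\begin{equation}
|M_{b0}(1,1)|=|M_{0b}(1,1)|\le\frac{(b-2)!}{r^b}+\frac{\kappa^b}{b}
\le\frac32\,\frac{(b-2)!}{r^b}.
\end{equation}
Equations~\eqref{eq:bessel} and \eqref{eq:Nb} give
$|c_{1,b}|\le1.25\,\sigma(4R)^b/b!$. As $4R/r\le1/20$, the mixed terms add up
to at most
\begin{equation}
3.75\,\gamma\sigma\sum_{b\ge2}\frac{(4R/r)^b}{b(b-1)}
\le\frac{30}{1-1/20}\,\gamma\sigma\Bigl(\frac Rr\Bigr)^2
\le32\,\gamma\sigma\Bigl(\frac Rr\Bigr)^2.
\end{equation}
This proves Eq.~\eqref{eq:resultB}.

Both powers are optimal in this class. Let $\bar h$ be $h$ smoothed over a
region of size $R$, and take $\kappa r\ll1$ and $\sigma^2\gg\gamma^2N_0$. The
observable $\gamma\bar h+\lambda\nabla^2\bar h$ has $\sigma\sim\lambda/R^2$,
and its leading correction is $-2\gamma\lambda/r^2$. The observable
$\gamma\bar h+\lambda\,{:}(\nabla\bar h)^2{:}$ also has
$\sigma\sim\lambda/R^2$, and its nonlinear term contributes $6\lambda^2/r^4$.
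Each satisfies Eq.~\eqref{eq:linear}.

\subsection{Application to the Goldstone field}\label{sec:apply}
Average $H\pi$ with a spherical comoving window of radius $|\tau_i|$ and unit
integral. This leaves the $m_n$ unchanged. Truncate the kernels at any order
in $\gamma$, give $\gamma$ its physical value, and take $R=4|\tau_i|$. By
Eq.~\eqref{eq:support}, the kernels lie within $R$ apart from a tail that is
smaller than any power of $\ell$. We move this tail to the center of the
region, which again leaves the $m_n$ unchanged.

The result is an observable of size $R$ that obeys Eq.~\eqref{eq:linear}
exactly. It therefore satisfies Eq.~\eqref{eq:resultB}, with its own variance
and with constants that are the same at every order. So does any limit of such
observables in variance, whether it removes the regulator or resums the
series. The only dynamical input is the variance of the field smoothed on the
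Hubble scale at $t_i$.

For example, take $|\tau_i|=10^{-5}\,\mathrm{Mpc}$, $r=40\,\mathrm{Mpc}$ and
$\gamma^2=2.1\times10^{-9}$, so that $R/r=10^{-6}$. Even for $\sigma=1$, the
right-hand side of Eq.~\eqref{eq:resultB} is below $10^{-6}\gamma^2$.

The bound also controls band powers. A band power is
$\int\dd^3r\,\omega(\mathbf r)\xi(r)$, where $\omega$ is the autocorrelation
of a window. Let $|\omega|\le\omega_0$, with support in $r\le r_\omega$ and
$80R\le r_\omega\le1/\kappa$. For $r\ge80R$ we integrate
Eq.~\eqref{eq:resultB}. For $r<80R$ we use $|\xi|\le\sigma^2$. On this ball
$\Lambda$ is positive, and by Eq.~\eqref{eq:gap} its average is less than
$N_0\le\sigma^2/\gamma^2$. Thus
\begin{equation}\label{eq:band}
\Bigl|\int\dd^3r\,\omega\,(\xi-\gamma^2\Lambda)\Bigr|
\le\omega_0\left[128\pi\,\gamma\sigma R^2r_\omega
+\frac{20\pi}{3}\,\sigma^2(80R)^3\right].
\end{equation}
A band of order-one logarithmic width around $p$ has $\omega_0\sim p^3$ and
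$r_\omega\sim1/p$. The two terms then scale as $\gamma\sigma(pR)^2$ and
$\sigma^2(pR)^3$, which are the two powers in Eq.~\eqref{eq:resultA}.

\section{Discussion}\label{sec:discussion}
The one-loop momentum boundary of Ref.~\cite{FG} is the first term in the
expansion of $m_1-\gamma$. In the regulated theory this quantity vanishes at
all orders, together with every nonlinear response to a constant long mode.
What remains is limited by Eq.~\eqref{eq:resultB}. Sharp transitions and large
vertices can affect large-scale correlations only to the extent that they
raise the variance of the smoothed field. Smallness of the loop corrections
near the peak is not required.

The two results have different status beyond perturbation theory.
Equation~\eqref{eq:general} is an exact inequality for any observable of size
$R$. Equation~\eqref{eq:resultB} needs the additional input
\eqref{eq:linear}, which we have proved order by order. We have not
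constructed the interacting continuum theory, nor shown that the loop series
converges. Effects invisible in that series, such as rare fluctuations that
reach the feature before $t_i$, are not estimated here. We have also not
determined the counterterms needed to keep $\beta_2$ and $\beta_3$ finite as
$\ell\to0$. These coefficients may depend on $\ln L$, as expected for
correlators in global coordinates~\cite{BCP}.

Our setting is the single-field decoupling limit with an exactly
scale-invariant initial phase. A tilted initial phase would change both
Eq.~\eqref{eq:linear} and the weights $N_b$. Gravitational mixing is a larger
step, because solving the constraints makes the gauge-fixed interactions
spatially nonlocal. Extending the bound to that case would require an
observable whose kernels remain localized.

\appendix
\section{Support of the kernels}\label{app:support}
Set $\chi=\Pi_i\gamma h/H$. In the interaction picture of the free massless
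field,
\begin{equation}
H_I(t)=a^3\int\dd^3y\,
\bigl[U_b(\Phi+\chi_\ell)-U(\Phi)-U'(\Phi)\chi_\ell\bigr].
\end{equation}
Every Taylor coefficient vanishes for $t\le t_i$. The Heisenberg operator
is~\cite{Weinberg}
\begin{equation}
O=\sum_{q\ge0}i^q\int_{t_i<t_q<\dots<t_1<t}\dd t_1\cdots\dd t_q\,
\bigl[H_I(t_q),\dots[H_I(t_1),O_I]\dots\bigr],
\end{equation}
with $O_I=H\Phi^{-1}(\Phi+\chi_\ell)$. Every vertex except the mass term
$\frac12U''\chi_\ell^2$ raises the order in $\gamma$. At a given order, the
number $v$ of these other vertices and the polynomial degree are therefore
bounded. Let $f_{n,j}$ collect the terms with $j$ mass vertices.

The commutator of two smeared fields vanishes unless
$|\mathbf y-\mathbf y'|\le|\tau-\tau'|+2\ell/a_i$. Each vertex is joined by a
commutator to a later vertex or to $O_I$. A vertex at time $\tau$ thus lies in
$|\mathbf y|\le|\tau|+2(v+j)\ell/a_i$. The fields attached to it extend a
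further distance of at most $\ell/a_i$. Since $|\tau|\le|\tau_i|$, this gives
the support in Eq.~\eqref{eq:support}, with $j_0=2v_{\max}+1$.

By Eq.~\eqref{eq:WL}, the unsmeared commutator at fixed times consists of a
shell on the light cone and a constant inside it. Its total variation in
$\mathbf y$ is bounded on $[t_i,t]$, and smearing increases it by at most a
factor $(\int|g|)^2$. A mass vertex replaces one field of the polynomial with
another. It therefore multiplies the total variation of the kernel by at most
a constant independent of $\ell$. The ordered time integrals supply the factor
$1/j!$.

The other vertices and the final normal ordering involve a bounded number of
smeared propagators. Each is bounded by a power of $1/\ell$ times a logarithm
of the support radius. Absorbing this slow growth in $j$ into $K^j$ completes
the proof of Eq.~\eqref{eq:support}.

\section{One-loop reduction}\label{app:oneloop}
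The shift $h\to h+s$ changes the classical background to $\Phi(t+\delta)$,
with $\delta=\gamma s/H$. Define
$\Sigma=\int\dd^3k\,w^2\Pi^2|u_k|^2/(2\pi)^3$ and
$\varphi=\langle\phi\rangle-\Phi$. At one loop,
\begin{equation}
(\partial_t^2+3H\partial_t+U'')\varphi=-\tfrac12U'''\Sigma-U_{\rm ct}',\qquad
\langle T\rangle=t+\delta+\frac\varphi\Pi-\frac{\alpha\Sigma}{4\Pi^2}.
\end{equation}
All coefficients are functions of $t+\delta$, so they are annihilated by
$D=\partial_\delta-\partial_t$. By Eq.~\eqref{eq:dilation}, $D$ acts on
$k^3w^2|u_k|^2$ as $H\partial_{\ln k}$. Hence
\begin{equation}
D\Sigma=H\Pi^2B,\qquad
B=\frac1{2\pi^2}\Bigl[k^3w^2|u_k|^2\Bigr]_{k=\kappa}^{k=\infty}.
\end{equation}

The background equation gives
$U''=-\dot\alpha/2-\alpha^2/4-3H\alpha/2$, and therefore
$U'''\Pi=-\partial_t(C\dot\alpha)/2C$. Writing $D\varphi=\Pi y$, we find
\begin{equation}
\partial_t(C\dot y)=\tfrac14HB\,\partial_t(C\dot\alpha).
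\end{equation}
The one-point condition gives $\partial_t\langle T\rangle=1$ at $\delta=0$.
Thus $\vartheta\equiv m_1/\gamma-1=D\langle T\rangle=y-\alpha HB/4$, and
\begin{equation}
\partial_t(C\dot\vartheta)
=-\frac H4\bigl[\partial_t(C\alpha\dot B)+C\dot\alpha\dot B\bigr].
\end{equation}
The retarded solution is Eq.~\eqref{eq:oneloop}, with $\mathcal K=\dot B/2$.
The corresponding relative correction to the soft spectrum is $2\vartheta$.

\section{Proof of the variance inequality}\label{app:variance}
Let $O$ be a polynomial of size $R$. Define
\begin{equation}
\Gamma_n(k)=\int f_n\prod_{j=1}^ne_{k_j,\nh_j}(x_j),\qquad
\|\Gamma_n\|^2=\int_{k_j>\kappa}\prod_j\frac{\dd k_j}{k_j}\,\dd\nh_j\;
|\Gamma_n|^2,
\end{equation}
so that $\sigma^2=\sum_n\|\Gamma_n\|^2/n!$. Here $k=(k_1,\dots,k_n)$, and we
write $E=\sum_jk_j$. We use two properties of $\Gamma_n$.
\begin{enumerate}
\item The kernels are real and $e_{-k,\nh}=e^*_{k,\nh}$. Hence
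$|\Gamma_n(-k)|=|\Gamma_n(k)|$.
\item On the support, $|\nh\cdot\mathbf y-\tau|\le R$. Hence
$\Gamma_n(\lambda k)$ is entire in $\lambda$, and is bounded by a polynomial
in $|\lambda|E$ times $e^{RE|\mathrm{Im}\,\lambda|}$.
\end{enumerate}

\subsection{Complex rescaling of the momenta}
Restrict the momenta to $\kappa<k_j<k_{\max}$, and consider the $L^2$-valued
function
\begin{equation}
\Psi(z)=\Gamma_n(k\sin z)\,e^{-RE\cos z},\qquad |\mathrm{Re}\,z|\le\frac\pi2.
\end{equation}
The variable $\lambda=\sin z$ covers the complex plane cut along the real rays
$|\lambda|\ge1$. In the strip,
$\mathrm{Re}\cos z\ge|\mathrm{Im}\sin z|$. By the second property,
$\|\Psi(z)\|$ therefore grows at most exponentially in $|\mathrm{Im}\,z|$.

On the edges of the strip, $\cos z$ is imaginary and $\lambda$ is real with
$|\lambda|\ge1$. The measure $\dd k/k$ is scale invariant, and rescaling by
$|\lambda|\ge1$ keeps the momenta above $\kappa$. With the first property,
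this gives $\|\Psi\|\le\|\Gamma_n\|$ on both edges. The Phragm\'en--Lindel\"of
theorem, applied to the inner product of $\Psi$ with any fixed vector, extends
this bound to the whole strip.

For $|\lambda|=1$ we have $|\cos z|=|1-\lambda^2|^{1/2}\le\sqrt2<3/2$. Letting
$k_{\max}\to\infty$, we obtain
\begin{equation}\label{eq:circle}
\int\prod_j\dd\mu(k_j)\,\dd\nh_j\;|\Gamma_n(\lambda k)|^2\le\|\Gamma_n\|^2,
\qquad \dd\mu=e^{-3kR}\,\frac{\dd k}{k}\quad(k>\kappa).
\end{equation}

\subsection{Projection on the Taylor coefficients}
Write $\Gamma_n(\lambda k)=\sum_d\lambda^d\Gamma_n^{(d)}(k)$, where
\begin{equation}
\Gamma_n^{(d)}=i^d\sum_{|\mathbf b|=d}c_{n,\mathbf b}\prod_jk_j^{b_j}.
\end{equation}
Averaging Eq.~\eqref{eq:circle} over the unit circle gives
$\sum_d\|\Gamma_n^{(d)}\|_\mu^2\le\|\Gamma_n\|^2$.

Let $P_b$ be the monic orthogonal polynomials of $\mu$. The monomial
$\prod_jk_j^{b_j}$ equals $\prod_jP_{b_j}(k_j)$ plus such products of lower
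total degree. Distinct products are orthogonal. Keeping only those of total
degree $d$, we get
\begin{equation}
\|\Gamma_n^{(d)}\|_\mu^2\ge\sum_{|\mathbf b|=d}N_{b_1}\cdots N_{b_n}
\|c_{n,\mathbf b}\|_2^2.
\end{equation}
Summing over $d$, and over $n$ with weight $1/n!$, proves
Eq.~\eqref{eq:bessel}.

\subsection{Bounds on the weights}
Since $1/x\ge e^{1-x}$, we have $\dd\mu\ge eR\,e^{-4kR}\dd k$. The weight
$N_b$ is the smallest squared norm of a monic polynomial of degree $b$. For
the measure $e^{-x}\dd x$ on $x>0$, this minimum is attained by the Laguerre
polynomial and equals $(b!)^2$. Translating and rescaling, and using
$\kappa R\le1/80$, gives
\begin{equation}\label{eq:Nb}
N_b\ge\frac e4\,e^{-4\kappa R}\,\frac{(b!)^2}{(4R)^{2b}}
\ge\frac1{1.55}\,\frac{(b!)^2}{(4R)^{2b}}.
\end{equation}
For $b=0$ we need a sharper estimate. The series for the exponential integral
gives $N_0\ge-\gamma_E-\ln(3\kappa R)$. We also have
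\begin{equation}
\Lambda(r)=1-\gamma_E-\ln(\kappa r)
+\int_0^{\kappa r}\frac{\dd x}{x}\Bigl(1-\frac{\sin x}{x}\Bigr).
\end{equation}
For $\kappa r\le1$ the last integral lies between $0$ and $1/12$. Hence
\begin{equation}\label{eq:gap}
\Lambda(r)>0,\qquad N_0-\Lambda(r)\ge\ln\frac{r}{3R}-\frac{13}{12}.
\end{equation}
For $r\ge80R$ this difference exceeds $2$.

\section{Norm of the exchange form}\label{app:exchange}
Let $d=b+b'\ge1$, $v\in\mathrm{Pol}_b$ and $v'\in\mathrm{Pol}_{b'}$. The
addition theorem for spherical harmonics gives $\sup|v|\le(b+1)\|v\|_2$. The
average of $vv'$ over rotations about $\mathbf r$ is a polynomial $Q$ of
degree at most $d$ in $\nu=\nh\cdot\mathbf r/r$. On $[-1,1]$ it is bounded by
$(b+1)(b'+1)\|v\|_2\|v'\|_2$.

Extend the $k$ integral in Eq.~\eqref{eq:M} down to zero. This changes it by
at most $\kappa^d\|v\|_2\|v'\|_2/d$. Up to a phase, the extended integral is
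\begin{equation}
\frac{(d-1)!}{2}\int_{-1}^1\frac{Q(\nu)\,\dd\nu}{(\varepsilon+ir\nu)^d}.
\end{equation}
The pole lies in the upper half-plane, so we deform the contour to the lower
unit semicircle. This lies within the ellipse with foci $\pm1$ and semi-axes
$\sqrt2$ and $1$. There Bernstein's inequality gives
$|Q|\le(1+\sqrt2)^d\sup_{[-1,1]}|Q|$. The semicircle has length $\pi$, and
$\kappa\le1/r$. Combining the two contributions,
\begin{equation}
|M_{bb'}(v,v')|\le2(b+1)(b'+1)(d-1)!\Bigl(\frac{5}{2r}\Bigr)^d
\|v\|_2\|v'\|_2.
\end{equation}

To obtain the block norms of $M^Z$ on $\mathcal H$, we multiply by $Z^d$ and
divide by $\sqrt{N_bN_{b'}}$. For $b,b'\ge1$ we use Eq.~\eqref{eq:Nb} and
$(b+1)(b'+1)\le d^2$. The result is
\begin{equation}
\|M^Z_{00}\|=\frac{\Lambda}{N_0},\qquad
\|M^Z_{b0}\|,\ \|M^Z_{0b}\|\le4\sqrt{\frac{1.55}{N_0}}\;8^{-b},\qquad
\|M^Z_{bb'}\|\le3.1\,d\binom db8^{-d}.
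\end{equation}
Split $\mathcal H$ into its $b=0$ part and the complement. The two
off-diagonal blocks have norm at most $\epsilon_1$, and the block on the
complement has norm at most $\epsilon_2$, where
\begin{equation}
\epsilon_1^2=\Bigl(\frac47\Bigr)^2\frac{1.55}{N_0}<\frac{0.51}{N_0},\qquad
\epsilon_2=3.1\sum_{d\ge2}d\,4^{-d}=3.1\times\frac7{36}<0.61.
\end{equation}
Thus $\|M^Z\|$ is at most the largest eigenvalue of
\begin{equation}
\begin{pmatrix}\Lambda/N_0&\epsilon_1\\ \epsilon_1&\epsilon_2\end{pmatrix}.
\end{equation}
Both diagonal entries are less than one. The eigenvalue is therefore at most
one if $(1-\Lambda/N_0)(1-\epsilon_2)\ge\epsilon_1^2$. By Eq.~\eqref{eq:gap},
the left-hand side exceeds $0.78/N_0$, so the condition holds. This proves
Eq.~\eqref{eq:contraction}. The factor $N_0$ cancels in this comparison, which
is why the constants in Eq.~\eqref{eq:resultB} do not depend on the infrared
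cutoff.

\begin{thebibliography}{99}
\bibitem{KY} J.~Kristiano and J.~Yokoyama, \emph{Constraining primordial black
hole formation from single-field inflation}, Phys. Rev. Lett. 132 (2024)
221003 [arXiv:2211.03395].
\bibitem{Firouzjahi} H.~Firouzjahi, \emph{One-loop corrections in power
spectrum in single field inflation}, JCAP 10 (2023) 006 [arXiv:2303.12025].
\bibitem{Tada} Y.~Tada, T.~Terada and J.~Tokuda, \emph{Cancellation of quantum
corrections on the soft curvature perturbations}, JHEP 01 (2024) 105
[arXiv:2308.04732].
\bibitem{Inomata24} K.~Inomata, \emph{Superhorizon curvature perturbations are
protected against one-loop corrections}, Phys. Rev. Lett. 133 (2024) 141001
[arXiv:2403.04682].
\bibitem{Fumagalli} J.~Fumagalli, \emph{Absence of one-loop effects on large
scales from small scales in non-slow-roll dynamics. Part 2}, JHEP 01 (2025)
108 [arXiv:2408.08296].
\bibitem{Ema} Y.~Ema, M.~Hong, R.~Jinno and K.~Mukaida, \emph{Cancellation of
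loop corrections to soft scalar power spectrum}, arXiv:2603.01961.
\bibitem{Inomata26} K.~Inomata, \emph{Cancellation of one-loop time dependence
in superhorizon curvature perturbations from all scales}, arXiv:2606.28247.
\bibitem{Cheung} C.~Cheung, P.~Creminelli, A.~L.~Fitzpatrick, J.~Kaplan and
L.~Senatore, \emph{The effective field theory of inflation}, JHEP 03 (2008)
014 [arXiv:0709.0293].
\bibitem{FG} C.-J.~Fang and Z.-K.~Guo, \emph{Nonlinear gauge maps and the
structure of Goldstone loops in canonical inflation}, arXiv:2611.03571.
\bibitem{FI} J.~Fumagalli and K.~Inomata, \emph{Inhomogeneous cutoff
regularization of loops in cosmological correlators}, arXiv:2611.26495.
\bibitem{BCP} M.~Braglia, S.~C\'espedes and L.~Pinol, \emph{A complete
calculation of the inflationary one-loop power spectrum with enhanced
small-scale fluctuations}, arXiv:2612.39419.
\bibitem{SZall} L.~Senatore and M.~Zaldarriaga, \emph{The constancy of $\zeta$
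in single-clock inflation at all loops}, JHEP 09 (2013) 148 [arXiv:1210.6048].
\bibitem{ABG} V.~Assassi, D.~Baumann and D.~Green, \emph{Symmetries and loops
in inflation}, JHEP 02 (2013) 151 [arXiv:1210.7792].
\bibitem{FLCG} C.-J.~Fang, Z.-H.~Lyu, C.~Chen and Z.-K.~Guo, \emph{Ward
identity constraints on loop corrections in non-attractor inflation}, Phys.
Rev. D 114 (2026) L021306 [arXiv:2507.00077].
\bibitem{FGWard} C.-J.~Fang and Z.-K.~Guo, \emph{Fixing the renormalization of
inflationary loops via Ward identities}, JHEP 10 (2026) 121
[arXiv:2605.13325].
\bibitem{TU} T.~Tanaka and Y.~Urakawa, \emph{Locality in effective field
theory for inflationary soft modes}, arXiv:2605.19331.
\bibitem{Artigas} D.~Artigas, S.~Pi, T.~Tanaka and Y.~Urakawa, \emph{How
dilatation invariance suppresses loop corrections to curvature perturbations
on CMB scales}, arXiv:2608.03725.
\bibitem{Haag} R.~Haag, \emph{On quantum field theories}, Dan. Mat. Fys. Medd.
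29, no.~12 (1955).
\bibitem{BCS} F.~Bernardeau, M.~Crocce and R.~Scoccimarro, \emph{Multi-point
propagators in cosmological gravitational instability}, Phys. Rev. D 78 (2008)
103521 [arXiv:0806.2334].
\bibitem{AT} L.~F.~Abbott and J.~Traschen, \emph{Causality constraints on
cosmological perturbations}, Astrophys. J. 302 (1986) 39.
\bibitem{Fredenhagen} K.~Fredenhagen, \emph{A remark on the cluster theorem},
Commun. Math. Phys. 97 (1985) 461.
\bibitem{CRTY} P.~Creminelli, S.~Renaux-Petel, G.~Tambalo and
V.~Yingcharoenrat, \emph{Non-perturbative wavefunction of the universe in
inflation with (resonant) features}, JHEP 03 (2024) 010 [arXiv:2401.10212].
\bibitem{SZloops} L.~Senatore and M.~Zaldarriaga, \emph{On loops in
inflation}, JHEP 12 (2010) 008 [arXiv:0912.2734].
\bibitem{Starobinsky} A.~A.~Starobinsky, \emph{Stochastic de Sitter
(inflationary) stage in the early universe}, Lect. Notes Phys. 246 (1986) 107.
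\bibitem{Weinberg} S.~Weinberg, \emph{Quantum contributions to cosmological
correlations}, Phys. Rev. D 72 (2005) 043514 [hep-th/0506236].
\end{thebibliography}
\end{document}
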